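# Exact solutions of entropic marginal problems with applications in Bell non-locality and causal modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic tests of causal models and of local realism are usually found by projecting the Shannon cone on a computer, which restricts them to small scenarios. Gläßle, Gross and Chaves took this approach as far as the pentagon network and the tripartite Bell scenario with two settings per party. Here we go beyond both cases analytically. We give the complete facet description of the marginal Shannon cone of the polygon network with $n$ observed variables, for every $n$. We then construct tight two-body entropic Bell inequalities for arbitrarily many parties and settings, and show that such inequalities can be violated by tripartite states whose bipartite marginals are all separable. This answers a question left open by those authors. Finally, we exhibit a causal structure in which quantum theory violates a linear inequality on the observed entropies without post-selection, which answers a question of Weilenmann and Colbeck.

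## I. Introduction

A marginal problem asks whether data about some random variables can be extended to a joint description of all of them. Bell's theorem [2] is an instance, since a local hidden variable model amounts to a joint distribution for the outcomes of all measurements [3]. Causal inference with hidden common causes is another.

Since the work of Braunstein and Caves [4], such problems have also been studied in terms of Shannon entropies. Independence then becomes a linear condition and the number of outcomes plays no role. Testable inequalities arise as facets of a projected polyhedral cone [5, 6]. The dimension of this cone, however, is exponential in the number of variables.

Gläßle, Gross and Chaves [1] developed projection algorithms for this task and applied them to two families of problems. The first consists of the polygon networks $\mathcal C_n$. Only the triangle had been solved [6], and they added the square and the pentagon. The second is the tripartite Bell scenario with two settings, where they found facets containing only one- and two-body entropies. They asked whether these can detect the non-locality of a state with separable bipartite marginals, as probabilistic inequalities can [10, 11]. Their numerical search found no such state.

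A more basic question has also remained open. Entropic Bell inequalities use post-selection, meaning that they refer to distributions conditioned on fixed values of the settings. For line-like networks, Weilenmann and Colbeck [7] showed that the entropies of the observed variables themselves cannot distinguish classical from quantum causes. They asked whether this distinction is possible in any causal structure [7, 8]; see also [9]. To our knowledge, no example has been found.

This paper has three aims.

1. We solve the projection problem for all polygons. The marginal Shannon cone of $\mathcal C_n$ has exactly $2^n-1+\tfrac32n(n-1)$ facets, which we list (Theorem 1).
2. We derive an infinite family of two-body facets of multipartite Bell cones (Theorem 2) and answer the question of [1] affirmatively (Theorem 3).
3. We separate classical from quantum causes by an entropic inequality without post-selection (Theorem 4).

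The first part of the paper fixes notation (Sec. II) and treats the polygons (Sec. III). The second part contains the Bell inequalities (Sec. IV), their violation (Sec. V) and the witness without post-selection (Sec. VI). Open problems are collected in Sec. VII, and one tightness proof is deferred to the Appendix. None of the results relies on numerical computation.

# Part I. Polyhedral Projection

## II. Definitions and notation

### A. The Shannon cone

The *Shannon cone* on a finite set of variables consists of the set functions $H$ with $H(\emptyset)=0$ that satisfy the *elemental inequalities*

$$H(u\mid \text{all other variables})\ge0,\qquad I(u:v\mid K)\ge0 .$$

Here $u,v$ are distinct variables and $K$ is any set of the remaining ones. Conditional entropies and mutual informations denote the usual linear combinations. We use this notation for every element of the cone, whether or not it comes from a distribution. Logarithms are to base 2.

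### B. Polygon networks

Let $n\ge3$ and $\Omega=\mathbb Z_n$. The network $\mathcal C_n$ has observed variables $X_i$ and hidden sources $\lambda_i$, where $\lambda_i$ is a parent of $X_i$ and $X_{i+1}$. As in [1], the causal constraints are

$$H(\lambda_\Omega)=\sum_iH(\lambda_i),\qquad I(X_i:\text{all other variables}\mid\lambda_{i-1},\lambda_i)=0. \tag{1}$$

The *marginal cone* $\mathcal P_n$ is obtained by imposing (1) on the Shannon cone of all $2n$ variables and projecting to the entropies $H(X_S)$, $S\subseteq\Omega$.

A set of variables is *ancestral* if it contains the parents of each of its members. For such a set $E$, the chain rule and (1) give

$$H(E)=\sum_{\lambda_k\in E}H(\lambda_k)+\sum_{X_i\in E}H(X_i\mid\lambda_{i-1},\lambda_i).$$

Hence pairwise disjoint ancestral sets are mutually independent, and

$$I(E:F\mid E\cap F)=0\qquad\text{for ancestral }E,F. \tag{2}$$

### C. Coordinates

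An *arc* is a non-empty proper subset of $\Omega$ made of consecutive indices. Different maximal arcs of a set $S\neq\Omega$ share no source. Therefore $\mathcal P_n$ lies in the linear space $\mathcal L$ defined by

$$H(X_S)=\sum_{J\text{ maximal arc of }S}H(X_J)\qquad(S\ne\Omega). \tag{3}$$

Write $X_{-i}$ for $X_{\Omega\setminus\{i\}}$ and $X_{-\{i,j\}}$ for $X_{\Omega\setminus\{i,j\}}$. From now on $J$ ranges over the $n(n-2)$ arcs with at least two elements. If $J$ has endpoints $a,b$, define

$$m_J=I(X_a:X_b\mid X_{J\setminus\{a,b\}}).$$

Define also

$$e_i=H(X_i\mid X_{-i}),\qquad t=H(X_\Omega)-\sum_iH(X_{-i})+\sum_iH(X_{-\{i,i+1\}}).$$

An element of $\mathcal L$ is determined by its values on the arcs and on $\Omega$. The indicator functions $S\mapsto[M\subseteq S]$, with $M$ an arc or $M=\Omega$, lie in $\mathcal L$ and are linearly independent, so they form a basis. The expansion in this basis is

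$$H(X_S)=\sum_{i\in S}H(X_i)-\sum_{J\subseteq S}m_J+t\,[S=\Omega]. \tag{4}$$

To identify the coefficients, note that $J$ is the only arc inside $J$ that contains both of its endpoints. Moreover, on the indicator function of an arc of length $\ell$, the functional $t$ takes the value $1-(n-\ell)+(n-\ell-1)=0$.

From (4) we get

$$e_i=H(X_i)-\sum_{J\ni i}m_J+t,\qquad I(X_i:X_j\mid X_{-\{i,j\}})=\sum_{J\ni i,j}m_J-t. \tag{5}$$

Thus $(m_J,e_i,t)$ is a linear coordinate system on $\mathcal L$, which has dimension $n(n-1)+1$.

## III. Characterizing all polygon networks

### A. Description of the cone

**Theorem 1.** *For every $n\ge3$, the cone $\mathcal P_n$ consists of the elements of $\mathcal L$ that satisfy the basic inequalities*

$$m_J\ge0,\qquad e_i\ge0,\qquad \sum_{J\ni i,j}m_J\ge t\quad(i\ne j), \tag{6}$$

*and, for every non-empty $T\subseteq\Omega$,*

$$\sum_{i\in T}e_i\ \ge\ (2|T|-1)\,t. \tag{7}$$

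*The cone is full-dimensional in $\mathcal L$, and these $2^n-1+\frac32n(n-1)$ inequalities define distinct facets.*

In terms of joint entropies, (7) reads

$$(2|T|-1)\sum_{i\in\Omega}\big[H(X_{-i})-H(X_{-\{i,i+1\}})\big]-\sum_{i\in T}H(X_{-i})-(|T|-1)H(X_\Omega)\ge0 .$$

For $n=3$, the cases $|T|=1,2,3$ are the three classes of [6]. For $n=4$ and $T=\{2,3,4\}$ we obtain the inequality $I_9$ of the square in [1]. For $n=5$ and $T=\Omega$ we obtain $I_{34}$ of the pentagon, up to a factor 2 and the equalities (3).

### B. Intuition

On a line, the cone is generated by models in which the variables of one arc obey a single parity check [7]. Closing the line to a ring adds the coordinate $t$. A parity check around the whole ring makes $t$ negative, and this is unrestricted.

To make $t$ positive, we start from parity models and raise the single number $H(X_\Omega)$, leaving all other entropies fixed. The same device is known in matroid theory as relaxing a circuit-hyperplane [15]. The inequalities (7) turn out to measure how far it can be pushed.

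### C. Proof of necessity

By (5), the inequalities (6) are Shannon inequalities. To prove (7), put

$$D_p=H(X_p\mid X_{-\{p,p+1\}}),\qquad\text{so that}\qquad\sum_{p\in\Omega}D_p=H(X_\Omega)-t. \tag{8}$$

All index ranges below run forward around the ring. For $i\ne j$ consider the ancestral set

$$U_{ij}=\{\lambda_i,\dots,\lambda_{j-1}\}\cup\{X_p: p\text{ strictly between }i\text{ and }j\}.$$

*Step 1.* We claim that for $p=j,\dots,i-1$,

$$H(X_p\mid X_j,\dots,X_{p-1},U_{ij})\le D_p, \tag{9}$$

where the list $X_j,\dots,X_{p-1}$ is empty for $p=j$. Consider

$$E=U_{ij}\cup\{X_j,\dots,X_p,\lambda_j,\dots,\lambda_p\},\qquad F=U_{ij}\cup\{X_{p+2},\dots,X_i,\lambda_{p+1},\dots,\lambda_{i-1}\},$$

with $F=U_{ij}$ if $p=i-1$. Both sets are ancestral, and their intersection is $U_{ij}$. By (2), adding $F$ to the conditioning does not change the left side of (9). The conditioning then contains $X_{-\{p,p+1\}}$, which proves the claim.

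*Step 2.* Take $j=i+1$, so that $U_{ij}=\{\lambda_i\}$. Summing (9) and using (8) gives

$$H(X_{-i}\mid\lambda_i)\le H(X_\Omega)-t-D_i .$$

Since $\lambda_i$ is independent of $X_{-\{i,i+1\}}$, subtracting $H(X_{-\{i,i+1\}})$ from both sides yields

$$H(X_{i+1}\mid X_{-\{i,i+1\}},\lambda_i)\le e_{i+1}-t .$$

The constraints (1) and the functional $t$ are invariant under reflections of the ring. Hence also

$$H(X_i\mid X_{-\{i,i+1\}},\lambda_i)\le e_i-t. \tag{10}$$

In particular $e_i\ge t$, which is (7) for $|T|=1$.

*Step 3.* Expand $H(X_\Omega\mid U_{ij})$ by the chain rule in the order $X_j,\dots,X_{i-1},X_i$. Bound the last term by (10) and the others by (9). This gives

$$H(X_\Omega\mid U_{ij})\le\sum_{p=j}^{i-1}D_p+e_i-t,$$

or equivalently, by (8),

$$I(X_\Omega:U_{ij})\ge\sum_{p=i}^{j-1}D_p+2t-e_i. \tag{11}$$

Now let $|T|\ge2$, and let $(i,j)$ run over the $|T|$ pairs in which $j$ is the next element of $T$ after $i\in T$. The sets $U_{ij}$ are disjoint and ancestral, hence mutually independent. The left sides of (11) therefore sum to at most $H(X_\Omega)$. On the right, every $D_p$ occurs exactly once. We obtain

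$$H(X_\Omega)\ge H(X_\Omega)-t+2|T|\,t-\sum_{i\in T}e_i,$$

which is (7).

### D. Proof of sufficiency

Let the sources be independent fair bits. Each row of the following table defines a model for $\mathcal C_n$, and thus an entropy vector on all $2n$ variables that satisfies (1). Observed variables not mentioned are constant.

| vector | model | $H(X_S)$ | non-zero coordinates |
|---|---|---|---|
| $g^J$, $J=\{a,\dots,b\}$ | $X_a=\lambda_a$, $X_b=\lambda_{b-1}$, and $X_k=\lambda_{k-1}\oplus\lambda_k$ in between | $\lvert S\cap J\rvert-[J\subseteq S]$ | $m_J=1$ |
| $g^i$ | $X_i=\lambda_i$ | $[i\in S]$ | $e_i=1$ |
| $g^\Omega$ | $X_k=\lambda_{k-1}\oplus\lambda_k$ for all $k$ | $\lvert S\rvert-[S=\Omega]$ | $t=-1$ |
| $f^i$ | $X_k=\lambda_{k-1}\oplus\lambda_k$ for $k\ne i$ | $\lvert S\setminus\{i\}\rvert$ | $e_k=1$ for $k\ne i$ |

Let $(m_J,e_i,t)$ satisfy (6) and (7). If $t\le0$, this point is the projection of

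$$\sum_Jm_Jg^J+\sum_ie_ig^i+|t|\,g^\Omega, \tag{12}$$

and we are done.

Suppose $t>0$. Applying (7) to the set $\{i:e_i<2t\}$, if it is non-empty, shows that

$$\sum_i\max(0,\,2t-e_i)\le t. \tag{13}$$

We can therefore choose $d_i\ge\max(0,2t-e_i)$ with $\sum_id_i=t$. Let $\delta$ be the set function on all $2n$ variables that equals 1 on the set $X_\Omega$ and 0 on every other set. Define

$$h=h_0+t\,\delta,\qquad h_0=\sum_Jm_Jg^J+\sum_i(e_i-2t+d_i)\,g^i+\sum_id_if^i .$$

*The projection is correct.* The projection of $\delta$ has $t=1$, all $e_k=1$ and all $m_J=0$. So the projection of $h$ has the prescribed $m_J$ and $t$, and its $k$-th $e$-coordinate is

$$(e_k-2t+d_k)+(t-d_k)+t=e_k .$$

*The causal constraints hold.* They hold for $h_0$. Every set occurring in (1) contains a source, so $\delta$ does not affect them.

*The elemental inequalities hold.* The vector $h_0$ is a non-negative combination of entropy vectors. The set $X_\Omega$ occurs with a negative sign in only two kinds of elemental forms, and adding $t\delta$ lowers each of them by $t$.

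- The form $I(X_i:X_j\mid X_{-\{i,j\}})$ has the value $\sum_{J\ni i,j}m_J$ on $h_0$. This is at least $t$ by (6).
- The form $I(\lambda_k:\lambda_l\mid X_\Omega)$ equals 1 on every $f^i$, because there $X_\Omega$ determines the sources up to one global flip. Its value on $h_0$ is therefore at least $\sum_id_i=t$.

Hence $h$ lies in the Shannon cone, and the given point lies in $\mathcal P_n$.

### E. Irredundancy

The point with all $m_J=e_i=1$ and $t=0$ satisfies every inequality strictly, so the cone is full-dimensional. It remains to give, for each inequality, a point that violates only this one. Unlisted coordinates are zero.

- For $m_J\ge0$, take $m_J=t=-1$.
- For $e_i\ge0$, take $e_i=t=-1$.
- For the pair $\{i,j\}$, take $t=1$, all $e_k=2$, and $m_{\Omega\setminus\{i\}}=m_{\Omega\setminus\{j\}}=1$.
- For the set $T$, take $t=1$, all $m_J=1$, $e_i=2-1/(|T|-\frac12)$ on $T$, and $e_i=4$ off $T$. Then $\sum_{i\in T'}(2-e_i)>1$ holds exactly for $T'=T$.

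This completes the proof of Theorem 1. ∎

### F. Complexity and tightness

Any algorithm that lists the facets of $\mathcal P_n$ needs time exponential in $n$. Membership, in contrast, can be decided from the coordinates in polynomial time. Indeed, (7) follows from (6) when $t\le0$, and is equivalent to the single condition (13) when $t>0$.

By (12), the part of $\mathcal P_n$ with $t\le0$ is generated by actual classical models. Non-Shannon inequalities, which are known to matter for the triangle [8], can therefore remove only points with $t>0$.

# Part II. Quantum Nonlocality

## IV. Multipartite Bell scenarios

### A. A family of two-body inequalities

Consider any finite number of parties, each with finitely many observables. The *two-body scenario* consists of the entropies $H(V)$ of all observables and $H(U,V)$ of all pairs held by different parties. For three parties with two settings it is the 18D scenario of [1].

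Choose distinct observables $B,Y_1,\dots,Y_k$, such that neighbours in the cyclic order $Y_1,\dots,Y_k,Y_1$ belong to different parties. *Mark* an odd number $r\ge3$ of positions $i_1<\dots<i_r$, where no marked observable belongs to the party of $B$.

**Theorem 2.** *The Shannon inequalities imply*

$$\sum_{i=1}^{k-1}H(Y_{i+1}\mid Y_i)-H(Y_k\mid Y_1)+\sum_{j=1}^r(-1)^{j+1}H(B\mid Y_{i_j})\ \ge\ 0, \tag{14}$$

*so (14) holds in every local hidden variable model. Suppose further that the two cyclic neighbours of each unmarked $Y_i$ are marked and belong to one and the same party. Then (14) is a facet of the projected Shannon cone, and also of the closed convex cone generated by the entropy vectors of local models.*

For example, take $(Y_1,\dots,Y_4)=(A_2,C_1,A_1,C_2)$ with the last three marked. Then (14) becomes the facet $I_7$ of the 18D cone in [1]:

$$\begin{aligned}I_7={}&H(C_1|A_2)+H(A_1|C_1)+H(C_2|A_1)-H(C_2|A_2)\\&+H(B|C_1)-H(B|A_1)+H(B|C_2)\ \ge0.\end{aligned} \tag{15}$$

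With $m\ge2$ settings per party, let the $Y_i$ alternate between all observables of Alice and Charlie, starting with Alice, and mark all but the first. This alone gives $(m!)^2$ distinct tripartite facets in a space of dimension $3m+3m^2$.

### B. Proof of validity

Deleting an unmarked observable lowers the left side of (14) by

$$\Delta(U,V,W)=H(U,V)+H(V,W)-H(V)-H(U,W)\ge0. \tag{16}$$

Here $(U,V,W)=(Y_{i-1},Y_i,Y_{i+1})$ when an interior $Y_i$ is deleted. For $Y_1$ the triple is $(Y_1,Y_2,Y_k)$, and for $Y_k$ it is $(Y_k,Y_{k-1},Y_1)$. So we may assume $k=r$.

For odd $i$, let $N_i$ consist of $B$, $Y_i$ and the neighbours of $Y_i$ on the path $Y_1,\dots,Y_r$. Then

$$G_i:=H(B,Y_i)+\sum_{j:\,|j-i|=1}H(Y_j\mid Y_i)\ge H(N_i).$$

Every edge of the path has exactly one odd end, so the left side of (14) equals

$$\sum_{i\text{ odd}}G_i-\sum_{i\text{ even}}H(B,Y_i)-H(Y_1,Y_r).$$

The set $N_1\cup N_3\cup\dots\cup N_i$ meets $N_{i+2}$ in $\{B,Y_{i+1}\}$. Repeated use of submodularity therefore bounds this expression from below by $H(B,Y_1,\dots,Y_r)-H(Y_1,Y_r)\ge0$. The facet property is proved in the Appendix.

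### C. Relation to probabilistic inequalities

Assign a bit $v_V$ to each observable $V$. Let the observables with $v_V=1$ all equal one common fair bit, and let the others be constant. This is a local model, with entropy vector $h_v$. We call $w_I(v)=I(h_v)$ the *shadow* of a linear entropic expression $I$. It is obtained by the substitution

$$H(V)\mapsto v_V,\qquad H(U,V)\mapsto v_U+v_V-v_Uv_V. \tag{17}$$

If $I\ge0$ is an entropic Bell inequality, then $\langle w_I\rangle\ge0$ is an ordinary Bell inequality for binary outcomes.

The shadows of (14) are known objects. Up to relabelling, they are the bicycle odd wheel inequalities of Barahona and Mahjoub [13], with unobservable pairs removed by triangular elimination [14]. Theorem 2 shows that these inequalities lift to entropies, for any number of outcomes.

## V. Witnessing tripartite nonlocality

### A. From probabilistic to entropic violations

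Chaves [12] showed that in cycle scenarios, mixing with a local distribution turns any Bell violation into an entropic one. The following lemma adapts this idea to shadows.

**Lemma.** *Let $p$ be a non-signalling behaviour with outcomes in $\{0,1\}$, and let $I$ be a two-body entropic expression.*

*(a) Let the parties share an independent uniform string of $L$ bits. Let each output this string on outcome 1, and a blank symbol on outcome 0. The new behaviour has the value $I(p)+L\langle w_I\rangle_p$.*

*(b) Mix $p$, with weight $\epsilon$, into the behaviour whose outcomes are all 0. As $\epsilon\to0$, the new behaviour has the value $\epsilon\log(1/\epsilon)\langle w_I\rangle_p+O(\epsilon)$.*

*Proof.* Fix a jointly measurable set $S$, and let $\pi_S$ be the probability that some outcome in $S$ is 1. By (17), $\langle w_I\rangle_p$ is obtained from $I$ by replacing each $H(S)$ with $\pi_S$.

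In (a), the new outputs determine the old ones, and they also reveal the string unless all old outcomes are 0. Their entropy is $H(S)+L\pi_S$.

In (b), each non-zero outcome pattern $s$ contributes $\epsilon\,p(s)\log(1/\epsilon)+O(\epsilon)$ to the entropy, and the zero pattern contributes $O(\epsilon)$. ∎

### B. Violation with separable marginals

**Theorem 3.** *Each of the facets $I_4,I_5,I_6,I_7$ of the 18D cone in [1] is violated by a state on $\mathbb C^3\otimes\mathbb C^2\otimes\mathbb C^3$ whose three bipartite marginals are separable, using two-outcome projective measurements. With larger dimensions and more outcomes, the violation by states with separable marginals is unbounded.*

For $I_5$ and $I_6$, the search in [1] had found no quantum violation of any kind.

Each of the four inequalities involves a single observable $B$ of Bob. Apart from (15), they are as follows, where $UV$ abbreviates $H(U,V)$ and $V$ abbreviates $H(V)$:

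$$\begin{aligned}
I_4&=A_1B+A_1C_2+A_2C_1+A_2C_2+BC_1-A_1C_1-BC_2-A_1-A_2-C_1,\\
I_5&=A_1B+A_1C_1+A_2C_1+A_2C_2+BC_2-A_2B-A_1C_2-A_2-B-C_1,\\
I_6&=A_1B+A_2B+A_1C_1+A_2C_1+A_2C_2-A_1C_2-BC_1-A_2-B-C_1.
\end{aligned}$$

*Proof.* Substituting (17) shows that all four shadows equal

$$w=x_2(x_1+x_3)+\xi x_1+(1-\xi)x_3+\beta(1-x_1-x_2-x_3) \tag{18}$$

under the following identifications, where $\bar v=1-v$.

| | $x_1$ | $x_2$ | $x_3$ | $\xi$ | $\beta$ |
|---|---|---|---|---|---|
| $I_4$ | $\bar c_1$ | $\bar a_1$ | $c_2$ | $a_2$ | $\bar b$ |
| $I_5$ | $\bar a_2$ | $c_2$ | $a_1$ | $c_1$ | $b$ |
| $I_6$ | $a_1$ | $\bar c_1$ | $a_2$ | $c_2$ | $b$ |
| $I_7$ | $\bar c_1$ | $a_1$ | $\bar c_2$ | $a_2$ | $\bar b$ |

Up to relabelling, $\langle w\rangle\ge0$ is the inequality for which Vértesi, Laskowski and Pál [11] numerically found a violation with separable marginals. We follow them in giving one party a classical bit, but use a state that can be checked exactly. We treat $I_4$ and $I_7$. For $I_5$ and $I_6$, exchange Alice and Charlie.

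*The state.* On the qubits of Alice and Charlie, define the unnormalized vectors

$$|\phi_1\rangle=\tfrac1{10}\big(3|00\rangle+3|11\rangle\big),\qquad|\phi_0\rangle=\tfrac1{10}\big(|01\rangle+9|10\rangle\big),$$

and let

$$\rho=\sum_{\beta=0,1}|\phi_\beta\rangle\langle\phi_\beta|_{AC}\otimes|\beta\rangle\langle\beta|_B .$$

The marginals $\rho_{AB}$ and $\rho_{BC}$ are separable because Bob's system is classical. The marginal $\rho_{AC}$ is the equal mixture of the two product states

$$|\phi_1\rangle\pm|\phi_0\rangle=\tfrac1{10}\big(|0\rangle\pm3|1\rangle\big)\otimes\big(3|0\rangle\pm|1\rangle\big).$$

*The measurements.* Bob reads $\beta$. Alice's outcomes $x_2=1$ and $\xi=1$ correspond to the vectors $|0\rangle$ and $(|0\rangle+|1\rangle)/\sqrt2$. Charlie's outcomes $x_1=1$ and $x_3=1$ correspond to $(\mp|0\rangle+5|1\rangle)/\sqrt{26}$, with the upper sign for $x_1$.

Contracting $\phi_1$ and $\phi_0$ with Charlie's vectors leaves Alice with

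$$\frac{\mp3|0\rangle+15|1\rangle}{\sqrt{2600}}\qquad\text{and}\qquad\frac{5|0\rangle\mp9|1\rangle}{\sqrt{2600}} .$$

In units of $1/2600$, we find

$$\langle x_2x_1\rangle=\langle x_2x_3\rangle=34,\qquad\langle\xi x_1\rangle=\langle(1-\xi)x_3\rangle=80,$$

$$\langle\beta\rangle=468,\qquad\langle\beta x_1\rangle=\langle\beta x_2\rangle=\langle\beta x_3\rangle=234 .$$

Therefore

$$\langle w\rangle=\frac{68+160+468-702}{2600}=-\frac3{1300}.$$

*The entropic violation.* Label the outcomes by $a_i,b,c_i$ according to the table. Give Alice and Charlie a third level $|2\rangle$, assigned to outcome 0 in both of their measurements. Mix $\rho$, with weight $\epsilon$, into the product state in which they both hold $|2\rangle$ and Bob's outcome is $b=0$. The marginals stay separable, and part (b) of the Lemma gives a violation for all sufficiently small $\epsilon>0$.

Alternatively, tensor $\rho$ with a shared classical string of $L$ bits. The marginals again stay separable, and by part (a) the value is a constant minus $3L/1300$. ∎

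For instance, (15) is at most 5 on binary outcomes, so the second construction gives $I_7\le5-3L/1300$.

## VI. Witnessing nonlocality without post-selection

### A. Definition of the constraint

Consider a Bell experiment with four parties, in which the fourth setting is computed from the other three. Three of the outcomes are afterwards processed with the help of a second source. The hidden nodes are two parentless sources $\Lambda$ and $\Theta$. The observed nodes and their parents are as follows.

| node | $X,Y,Z$ | $W$ | $A$ | $B$ | $C$ | $D$ | $\hat A$ | $\hat B$ | $\hat C$ |
|---|---|---|---|---|---|---|---|---|---|
| parents | none | $X,Y,Z$ | $X,\Lambda$ | $Y,\Lambda$ | $Z,\Lambda$ | $W,\Lambda$ | $A,\Theta$ | $B,\Theta$ | $C,\Theta$ |

All observed variables have finite alphabets. In a classical model the sources are arbitrary random variables. In a quantum model they distribute quantum systems, and each child performs a measurement chosen by its observed parents [21]. All entropies below refer to the single joint distribution of the eleven observed variables.

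**Theorem 4.** *Every classical model of this causal structure satisfies*

$$\begin{aligned}H(Y\mid W,Z)\le{}&I(X:W\mid Y)+I(A:\hat A)+H(\hat B\mid\hat A,C,D)+H(\hat C\mid\hat A,B,D)\\&+H(W\mid X,\hat B,\hat C)+H(Y\mid A,\hat B,\hat C,D).\end{aligned} \tag{19}$$

*There is a quantum model for which the left side is 1 and the right side is 0. Its entropy vector thus lies outside the closed convex cone generated by the classical ones.*

This differs from the recent violations of classical inequalities by von Neumann entropies of quantum states [22, 23]. Inequality (19) involves only Shannon entropies of observed data.

### B. Intuition

The Greenberger-Horne-Zeilinger (GHZ) paradox [18] can be read as a statement about addition modulo 4, as is done in communication complexity [19]. Entropies ignore the labels of outcomes, so they do not see this addition directly. Functional dependences among auxiliary variables can nevertheless encode a group law, an idea familiar from the theory of matroid representations [20]. The hatted variables serve this purpose.

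The proof evaluates one classical hidden variable on several copies of the settings. This is the inflation technique of Wolfe, Spekkens and Fritz [16], a relative of the copy argument of Zhang and Yeung [17].

### C. Proof of the inequality

Absorb the local randomness of $A,B,C,D$ into $\Lambda$, and that of $\hat A,\hat B,\hat C$ into $\Theta$. These seven variables are then functions of their parents.

Let $X',Y',Z'$ be fresh independent copies of $X,Y,Z$. Let $A',B',C'$ be the outcomes computed from them with the same $\Lambda$. Generate $W_1,W_2,W_3$ by the mechanism of $W$, with independent noise, from the triples

$$(X',Y,Z),\qquad(X,Y',Z),\qquad(X,Y,Z'),$$

respectively. Compute $D_k$ from $W_k$ and $\Lambda$. Each of the three tuples

$$(X',Y,Z,W_1,A',D_1,\hat B,\hat C),\quad(X,Y',Z,W_2,B',D_2,\hat A,\hat C),\quad(X,Y,Z',W_3,C',D_3,\hat A,\hat B)$$

has the same distribution as the corresponding tuple of the original model. Put

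$$K=(X',Y',Z',W_2,W_3).$$

We bound $H(Y\mid K)$ from both sides.

*Upper bound.* The pair $(K,\Lambda)$ determines $A',B',C',D_2,D_3$. Together with $W_1$ it also determines $D_1$. The chain rule for $\hat B,\hat C,W_1,Y$, in this order, gives

$$\begin{aligned}H(Y\mid\hat A,K,\Lambda)\le{}&H(\hat B\mid\hat A,C',D_3)+H(\hat C\mid\hat A,B',D_2)\\&+H(W_1\mid X',\hat B,\hat C)+H(Y\mid A',\hat B,\hat C,D_1).\end{aligned}$$

Each term on the right lies within one of the three tuples. The right side therefore equals the sum $\Sigma$ of the last four terms of (19).

Since $\Theta$ is independent of $(A,Y,K,\Lambda)$, and $\hat A$ is a function of $(A,\Theta)$,

$$I(Y:\hat A\mid K,\Lambda)\le I(A,Y,K,\Lambda:\hat A)=I(A:\hat A).$$

Finally, $\Lambda$ is independent of $(Y,K)$. Hence

$$H(Y\mid K)=H(Y\mid K,\Lambda)\le\Sigma+I(A:\hat A). \tag{20}$$

*Lower bound.* The variables $Y,Y',Z'$ are independent, and $X'$ is independent of $(Y,Y',Z',W_2,W_3)$. Thus

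$$I(Y:K)=I(Y:W_3\mid Y',Z')+I(Y:W_2\mid W_3,Y',Z').$$

The first term equals $I(Y:W\mid Z)$, because $Y'$ is independent of $(Y,Z',W_3)$. The second is at most

$$I(W_2:X,Y,Z',W_3\mid Y')=I(W_2:X\mid Y')=I(W:X\mid Y).$$

Here we used that, given $X$ and $Y'$, the variable $W_2$ depends only on $Z$ and its own noise. It is therefore conditionally independent of $(Y,Z',W_3)$.

As $Y$ and $Z$ are independent, $H(Y)-I(Y:W\mid Z)=H(Y\mid W,Z)$. We conclude that

$$H(Y\mid K)\ge H(Y\mid W,Z)-I(X:W\mid Y). \tag{21}$$

Together, (20) and (21) give (19).

### D. Quantum violation

Let $X,Y,Z$ be fair bits and $W=X\oplus Y\oplus Z$. Let $\Lambda$ distribute the state $(|0000\rangle+|1111\rangle)/\sqrt2$. On setting $x$, a party measures in the orthonormal basis

$$\big\{(|0\rangle+i^{a}|1\rangle)/\sqrt2\ :\ a\in\mathbb Z_4,\ a\equiv x \pmod 2\big\}$$

and outputs $a$. The amplitude of the outcomes $(a,b,c,d)$ is proportional to $1+i^{-(a+b+c+d)}$. The sum $a+b+c+d$ is even, so with certainty

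$$A+B+C+D=0\pmod4 .$$

Let $\Theta$ distribute a uniform element of $\mathbb Z_4$, and set

$$\hat A=A+\Theta,\qquad\hat B=B-\Theta,\qquad\hat C=C-\Theta .$$

Then $I(X:W\mid Y)=I(A:\hat A)=0$. Modulo 4 we have

$$\hat B=-\hat A-C-D,\qquad\hat C=-\hat A-B-D,\qquad2Y=2B=\hat B-\hat C-A-D, \tag{22}$$

and modulo 2 we have $W=X+\hat B+\hat C$. All terms on the right of (19) vanish, while $H(Y\mid W,Z)=1$. This proves Theorem 4. ∎

The violation tolerates noise. If the state is mixed with white noise at visibility $v$, then $A+B+C+D$ equals 2 with probability $q=(1-v)/2$, and 0 otherwise. Only the three relations (22) are affected, and each of the corresponding terms is at most the binary entropy $h(q)$. Since $3h(0.06)<1$, inequality (19) is violated for all $v\ge0.88$.

## VII. Discussion and Outlook

We have replaced the case-by-case projection of polygon networks by a single formula, and obtained two-body entropic facets for Bell scenarios of arbitrary size. We have also shown that entropies detect non-locality in two situations where this was in doubt: from separable bipartite marginals, and without post-selection.

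Several questions remain. Theorem 2 does not complete the facet lists of the 18D, 20D and 26D cones of [1]. We do not know whether Theorem 3 holds for three qubits, or for the 12D cone, which has no one-body terms. For the polygons, the true classical entropy region with $t>0$ is still unknown, and Theorem 1 shows that any quantum violation of a linear entropic inequality must have $t>0$. Finally, it would be interesting to find the smallest causal structure with a separation as in Theorem 4, and in particular to decide whether the triangle has one.

# Appendix

## A. The facet property in Theorem 2

The shadow map (17) is injective, so the vectors $h_v$ span the two-body space. They belong to both cones named in Theorem 2. Let $w$ be the shadow of (14). It suffices to show that every shadow $q$ that vanishes on the zeros of $w$ is a multiple of $w$, because then the vectors $h_v$ saturating (14) span a hyperplane.

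Any shadow is a multilinear polynomial of degree at most two, with no product of two bits of the same party. This remains true when bits are complemented.

### 1. The shadow of the inequality

Put $\beta=1-b$. For $j=1,\dots,r$, put $x_j=y_{i_j}$ if $j$ is even and $x_j=1-y_{i_j}$ if $j$ is odd. Read the indices of $x$ modulo $r$. If all positions are marked, (17) gives

$$\begin{aligned}w_0&=\sum_{j=2}^{r-1}y_j-\sum_{j=1}^{r-1}y_jy_{j+1}+y_1y_r+b\Big(1+\sum_{j=1}^r(-1)^jy_j\Big)\\&=\sum_{j\in\mathbb Z_r}x_jx_{j+1}+\beta\,\kappa(x),\qquad\text{where }\kappa(x)=\frac{r-1}2-\sum_jx_j .\end{aligned}$$

Call an edge $\{j,j+1\}$ of the $r$-cycle *subdivided* if an unmarked observable lies between its ends. That observable adds the shadow of (16), which equals $g_j-x_jx_{j+1}$ with

$$g_j=\xi_jx_j+(1-\xi_j)x_{j+1}.$$

Here $\xi_j$ is the bit of the unmarked observable or its complement. Thus $w$ arises from $w_0$ by replacing $x_jx_{j+1}$ with $g_j$ on each subdivided edge.

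Identify $x$ with a subset of $\mathbb Z_r$, and let $M_j=\{j+2,j+4,\dots,j+r-1\}$. The following points are zeros of $w_0$:

- (i) $\beta=0$, and $x$ contains no edge of the cycle;
- (ii) $\beta=1$ and $x=M_j$;
- (iii) $\beta=1$, and $x$ is the complement of $M_j$, whose only edge is $\{j,j+1\}$.

Each of them extends to zeros of $w$. On a subdivided edge with $x_j\ne x_{j+1}$, set $\xi_j=x_{j+1}$. All other $\xi_j$ are free, and so are the bits of observables that do not occur in (14). At all these points $g_j=x_jx_{j+1}$.

### 2. Polynomials in $x$ and $\beta$

Let $q_1(x)+\beta\ell(x)$ vanish on (i)–(iii), where $q_1$ is multilinear of degree at most two and $\ell$ is affine.

By (i), applied to sets with at most two elements, $q_1=\sum_jc_jx_jx_{j+1}$. By (ii), $\ell$ vanishes on every $M_j$. The set $M_{j+2}$ arises from $M_j$ by replacing $j+2$ with $j+1$, so all linear coefficients of $\ell$ agree. Hence $\ell=c\,\kappa$ for some $c$. By (iii), $c_j=c$ for all $j$. The polynomial therefore equals $c\,w_0$.

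### 3. The general case

Let $q$ be a shadow that vanishes on the zeros of $w$. Call all bits other than $x$ and $\beta$ *auxiliary*. At $x=\emptyset$, $\beta=0$ they are all free, so $q$ has no monomial made of auxiliary bits alone. Each auxiliary bit $u$ thus enters $q$ as $u\,\ell_u(x,\beta)$, with $\ell_u$ linear and homogeneous. Moreover, $\ell_u$ vanishes at each point of (i)–(iii) where $u$ is free.

If $u$ does not occur in $w$, the singletons in (i) and one point of (ii) give $\ell_u=0$.

If $u=\xi_j$, we use the singletons outside $\{j,j+1\}$, then $M_j$, and then the complement of $M_j$. These give $\ell_u=\gamma_j(x_j-x_{j+1})$ for some constant $\gamma_j$. Consequently

$$q=\sum_{j\text{ subdivided}}\gamma_jg_j+q'(x,\beta).$$

The ends of a subdivided edge belong to the same party, so $q'$ contains no term $x_jx_{j+1}$ for such an edge.

The polynomial $\sum_{j\text{ subdivided}}\gamma_jx_jx_{j+1}+q'$ vanishes on (i)–(iii), so it equals $c\,w_0$ by the previous subsection. Comparing coefficients gives $\gamma_j=c$ on every subdivided edge. Hence $q=c\,w$. ∎
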